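\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Zp}{\Z_{(p)}}
\newcommand{\U}{\mathcal U}
\newcommand{\EE}{\mathcal E}
\newcommand{\Hcld}{H^{\mathrm{cld}}}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Hom}{Hom}

\title[On the integral homology of singular toric varieties]
  {On the integral homology\\ of singular toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a smooth toric variety, Franz proved that a small complex built from the fan computes the integral Borel--Moore homology and that the cycle map is a split injection. We find the exact range of dimensions in which smoothness can be dropped. At a prime~$p$, both statements hold for all toric varieties of dimension at most~$2p$, and both fail for a projective toric variety of dimension~$2p+1$. The cycle map stays injective at~$p$ in dimension~$2p+1$, but not in dimension~$2p+2$. This disproves a conjecture of Franz and answers a question of Totaro. There are also counterexamples among projective toric orbifolds.
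\end{abstract}

\maketitle

\section{Introduction}

Let $X=X_\Sigma$ be the complex toric variety given by an arbitrary fan~$\Sigma$ in a lattice~$N$ of rank~$r$. We write $A_k(X)$ for its Chow groups and $\Hcld(X;R)$ for its Borel--Moore homology with coefficients in a commutative ring~$R$. For~$\sigma\in\Sigma$, set $N^\sigma=N/(N\cap\lin\sigma)$. Once the cones are oriented, the signed projections $N^\sigma\to N^\tau$, for $\sigma$ a facet of~$\tau$, make the groups
\[
  C_{kq}(\Sigma)=\bigoplus_{\dim\sigma=r-k}\Lambda^q N^\sigma
\]
into a complex, graded by~$k+q$. Filtering $X$ by the dimension of the orbits gives a spectral sequence
\begin{equation}\label{orbit}
  E^1_{kq}=C_{kq}(\Sigma)\otimes R\ \Longrightarrow\ \Hcld_{k+q}(X;R),
  \qquad d^s\colon E^s_{kq}\to E^s_{k-s,\,q+s-1},
\end{equation}
see \cite{Fischli}, \cite{Jordan}, \cite{Totaro14}. By Fulton--Sturmfels~\cite{FS} one has $E^2_{kk}=A_k(X)\otimes R$, and the edge homomorphism is the cycle map.

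Over~$\Q$, this spectral sequence degenerates at~$E^2$ (Totaro~\cite{Totaro14}). For smooth~$X$, Franz~\cite[Thm.~1.2, Prop.~1.4, Cor.~1.5]{Franz03} showed that $C(\Sigma)$ computes $\Hcld(X;\Z)$, and hence the integral cohomology, and he deduced that the cycle map is split injective. This settled the smooth case of a question of Totaro~\cite[Sec.~8]{Totaro14}. In~\cite{Franz06} he proved degeneration for toric $R$-homology manifolds and conjectured the same behaviour for all toric varieties; see also \cite[Sec.~5]{BFMH} and~\cite{Solomadin}. For smooth varieties even the cup product is now known~\cite{Franz21}.

Our first result removes the smoothness hypothesis in a certain range.

\begin{theorem}\label{positive}
Let $X=X_\Sigma$ be a toric variety of dimension~$r$, and let $p$ be a prime.
\begin{enumerate}
\item If $r\le 2p$ and $R$ is a $\Zp$-algebra, then \eqref{orbit} degenerates at~$E^2$, and $\Hcld(X;R)$ is isomorphic to the homology of~$C(\Sigma)\otimes R$.
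\item If $r\le 2p+1$, then \eqref{orbit} degenerates at~$E^2$ for~$R=\Zp$.
\item If $k<p$ or $r-k\le p$, then $A_k(X)\otimes\Zp\to\Hcld_{2k}(X;\Zp)$ is split injective.
\end{enumerate}
\end{theorem}

The main result is that all these bounds are optimal, for every prime and even for projective varieties.

\begin{theorem}\label{main}
Let $p$ be a prime.
\begin{enumerate}
\item There is a projective toric variety~$X$ of dimension~$2p+1$ for which the map $A_p(X)\otimes\Fp\to H_{2p}(X;\Fp)$ is not injective.
\item There is a projective toric variety~$X$ of dimension~$2p+2$ for which the kernel of $A_{p+1}(X)\to H_{2p+2}(X;\Z)$ contains an element of order~$p$.
\end{enumerate}
In both cases the differential~$d^p$ in~\eqref{orbit} is non-zero, for $R=\Fp$ and $R=\Zp$, respectively.
\end{theorem}

Franz's conjecture and Totaro's question are thereby decided in each dimension:

\begin{corollary}\label{sharp}
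The complex~$C(\Sigma)$ computes $\Hcld(X_\Sigma;\Z)$ for all toric varieties of dimension~$r$ if and only if $r\le4$. The integral cycle map is split injective for all of them if and only if $r\le4$, and injective if and only if $r\le5$. The same is true with ``projective toric varieties'' in place of ``toric varieties''.
\end{corollary}

Nor can smoothness be weakened to having quotient singularities.

\begin{theorem}\label{orbifold}
For each prime~$p$ there is a simplicial projective toric variety~$X$ such that the kernel of $A_{p+1}(X)\to H_{2p+2}(X;\Z)$ contains an element of order~$p$.
\end{theorem}

We do not know the smallest possible dimension in Theorem~\ref{orbifold}.

Theorem~\ref{positive} is the easy half. It combines the familiar weight argument (cf.~\cite{Totaro14}, \cite{Franz06}) with a look at the last two columns of~\eqref{orbit}. For Theorem~\ref{main} we start from a diagram of tori with a non-zero differential on page~$p$. This phenomenon is known: our diagram is a finite version of the computation for~$B\mu_p$ by Antieau--Bhatt--Mathew~\cite{ABM}, and Petrov~\cite{Petrov} has described such differentials in general. (See Gorinov--Zakharov~\cite{GZ} for a related degeneration problem.) The task is to turn this diagram into a projective fan without wasting a single dimension. We do so by means of parallel redrawings of polytopes, a notion from rigidity theory, and of an acyclicity statement modelled on Lusztig's exact sequence~\cite{Lusztig}.

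\section{Preliminaries}

We fix a prime~$p$ and write $\bar V=V\otimes\Fp$ for an abelian group~$V$. The dual of a lattice~$V$ is~$V^*$, and $L^\perp\subset V^*$ is the annihilator of~$L\subset V$. ``Summand'' means direct summand. Let $B(V)$ be the normalised bar complex of the group~$V$. Its homology is~$\Lambda^*V$, and it has a natural quasi-isomorphism to the singular chains of the torus~$V_\R/V$.

\begin{lemma}\label{double}
From $E^1$ on, \eqref{orbit} is the spectral sequence of the double complex $D(\Sigma)\otimes R$, where $D_{k*}(\Sigma)=\bigoplus_{\dim\sigma=r-k}B(N^\sigma)$.
\end{lemma}

\begin{proof}
Put $T^\sigma=N^\sigma_\R/N^\sigma$. If $\Sigma$ is complete, then $X$ arises from the product of the order complex of~$\Sigma$ with~$N_\R/N$ by collapsing the torus over each open simplex $\sigma_0<\dots<\sigma_k$ to~$T^{\sigma_0}$ \cite[Thm.~1.1]{Franz10}. The simplices with $\sigma_0\ge\sigma$ form the dual cell~$\sigma^*$, a ball of dimension $r-\dim\sigma$. The map $\sigma^*\times T^\sigma\to X$ takes the interior homeomorphically onto the orbit of~$\sigma$. Shuffle products with the fundamental chains of the dual cells therefore give a filtered chain map from~$D(\Sigma)$ to the singular chains of~$X$ which is an isomorphism on~$E^1$. In general, embed $\Sigma$ in a complete fan and divide both sides by the part belonging to the closed complement of~$X$.
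\end{proof}

A \emph{system} is a regular CW~complex~$Z$, finite unless stated otherwise, together with a functor $e\mapsto V_e$ from its poset of cells to lattices. For a functor~$F$ from lattices to abelian groups we have the cellular cochain complex $C^*(Z;FV)=\bigoplus_eF(V_e)$. The elements of~$H^0$ are called \emph{sections}. They are the compatible families $\omega_e\in F(V_e)$, and they may be specified by values at the vertices that agree along the edges. The double complex $C^*(Z;B(V)\otimes R)$ leads to a spectral sequence with
\begin{equation}\label{system}
  E_2^{iq}=H^i(Z;\Lambda^qV\otimes R),
  \qquad d_s\colon E_s^{iq}\to E_s^{i+s,\,q+s-1}.
\end{equation}
We write $K^q(Z)=\bigoplus_e\Lambda^q\overline{V_e^*}$ for the chain complex dual to $C^*(Z;\Lambda^q\bar V)$.

A \emph{morphism} $f\colon(Z',V')\to(Z,V)$ consists of an order-preserving map of cells and natural homomorphisms $V_{f(e)}\to V'_e$. By the acyclic carrier lemma there is an augmentation-preserving map of cellular chain complexes sending each~$e$ into the closure of~$f(e)$. It induces a map~$f^*$ of spectral sequences and an adjoint map $f_*\colon K^q(Z')\to K^q(Z)$.

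\begin{lemma}\label{weights}
Let $R$ be a $\Zp$-algebra. In both \eqref{orbit} and~\eqref{system}, the differential on page~$s$ vanishes for $2\le s<p$, and on page~$p$ its image is torsion.
\end{lemma}

\begin{proof}
Multiplication by an integer~$m$ on all lattices acts as~$m^q$ on row~$q$. The differential leaving this row on page~$s$ is thus killed by $m^q(m^{s-1}-1)$. Take $m>1$ to be a primitive root modulo~$p$.
\end{proof}

We end with some conventions about polytopes. They are non-empty and rational, and so are the cells of all subdivisions. For a lattice~$W$ and a polytope $Q\subset W_\R$, let $W_Q\subset W$ be the summand of vectors parallel to~$Q$. If linearly independent rational vectors span~$(W_Q)_\Q$, then $\bar W_Q\subset\bar W$ is a locally constant function of these vectors in the $p$-adic topology. By weak approximation, a rational vector can be chosen close to one given vector $p$-adically and to another one in the real topology.

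A (parallel) \emph{redrawing} of a polytope, or of a complex of polytopes, assigns a vector~$\eta_w$ to each vertex~$w$ such that $\eta_w-\eta_{w'}$ is a multiple of $w-w'$ for each edge~$ww'$. If $\eta$ is a redrawing of~$Q$ and $\varepsilon$ is small, then the points $w+\varepsilon\eta_w$ are the vertices of a polytope~$Q'$ with the same normal fan. The convex hull of two polytopes with the same normal fan and different affine hulls is combinatorially a prism.

A subdivision~$Y$ of a polytope is \emph{regular} if its maximal cells are the domains of linearity of a convex function~$\psi$, which we take to be rational at the vertices. To \emph{star~$Y$ outside} a subcomplex~$Y_0$ means to perform stellar subdivisions at all cells not in~$Y_0$, in order of decreasing dimension. Afterwards each cell is a join $P*\tau$ of a cell $P\in Y_0$ and a simplex~$\tau$ disjoint from~$Y_0$, where one factor may be absent. Starring preserves regularity, and the values of~$\psi$ at the old vertices can be kept. The same applies to fans.

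\section{Proof of Theorem~\ref{positive}}

\begin{lemma}\label{survive}
For $s\ge2$, the differential~$d^s$ vanishes on~$E^s_{kq}$ if $q=0$ or $k=r$. If $R=\Zp$, it also vanishes on~$E^s_{r-1,1}$.
\end{lemma}

\begin{proof}
The row $q=0$ comes from the subcomplex of~$D(\Sigma)$ in which all lattices are replaced by~$0$.

Let $x_\rho$ be the primitive generator of the ray~$\rho$. Then $E^2_{rq}$ consists of the $v\in\Lambda^qN\otimes R$ with $x_\rho\wedge v=0$ for all~$\rho$. Choose a basis~$(e_i)$ of~$N$ such that the subgroup generated by the~$x_\rho$ is generated by multiples of the~$e_i$. Then $E^2_{rq}$ is spanned by monomials $e_J\otimes\lambda$ with $|J|=q$. Given one of them, let $V^\sigma\subset N^\sigma$ be the smallest summand containing the images of the $e_j$, $j\in J$. The $E^1$~term of $\bigoplus_\sigma B(V^\sigma)\otimes R$ injects into that of $D(\Sigma)\otimes R$, contains our monomial and vanishes above row~$q$. So the monomial is a permanent cycle.

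Finally, orient all rays outwards. Up to a unit, a class in~$E^2_{r-1,1}$ over~$\Zp$ is represented by elements $v_\rho\in N^\rho$ whose images agree in~$N^\sigma$ for each two-dimensional cone~$\sigma$. The bar chains~$[v_\rho]$ then form a cycle in~$D(\Sigma)$.
\end{proof}

Let $R$ be a $\Zp$-algebra, and suppose that $d^s\ne0$ on~$E^s_{kq}$ for some $s\ge2$. By Lemmas \ref{weights} and~\ref{survive} we have $s\ge p$, $q\ge1$ and $k\le r-1$. The target vanishes unless $q+s-1\le k-s$. Hence
\[
  r-1\ge k\ge q+2s-1\ge2p.
\]
This is impossible for $r\le2p$, and for $r=2p+1$ it forces $(k,q)=(r-1,1)$. We obtain (2) and the degeneration in~(1).

Let $r\le2p$, and let $(F_k)$ be the orbit filtration of $H=\Hcld(X;\Zp)$. We claim that $F_k\cap mH=mF_k$ for every power~$m$ of~$p$. An element $h\in F_k\cap mH$ vanishes in $\Hcld(X;\Z/m)$. By degeneration over~$\Z/m$, its class in~$E^2_{k*}$ vanishes with coefficients in~$\Z/m$, so it is divisible by~$m$ by the universal coefficient theorem. Thus $h\in mF_k+(F_{k-1}\cap mH)$, and the claim follows by induction. As $H$ is finitely generated, the pure submodules~$F_k$ are summands, whence $H\cong E^2$. The free complexes $D(\Sigma)\otimes\Zp$ and $C(\Sigma)\otimes\Zp$ are therefore homotopy equivalent, which proves~(1).

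A differential ending at~$E^s_{kk}$ starts at $E^s_{k+s,\,k-s+1}$. Under either hypothesis of~(3) it vanishes by the same two lemmas, for all $\Zp$-algebras~$R$. So the cycle map is injective over~$\Zp$ and modulo every power of~$p$. It is then split, as in \cite[Sec.~7]{Franz03}.

\section{Proof of Theorem~\ref{main}}\label{outline}

We treat both parts at once. In part~$a\in\{1,2\}$ we put
\[
  R=\begin{cases}\Fp&\text{if $a=1$,}\\ \Zp&\text{if $a=2$,}\end{cases}
  \qquad F(V)=\Lambda^aV\otimes R,
  \qquad q=p+a-1.
\]
By Lemma~\ref{weights}, a section~$\omega$ of~$FV$ gives a class $d_p\omega\in H^p(Z;\Lambda^qV\otimes R)$. A \emph{witness} is a system~$Z$ with such a section~$\omega$ and a $p$-cycle $c\in K^q(Z)$ for which
\[
  \langle d_p\omega,c\rangle\ne0\in\Fp .
\]
For a morphism~$f$ we have
\begin{equation}\label{natural}
  \langle d_pf^*\omega,c\rangle=\langle d_p\omega,f_*c\rangle .
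\end{equation}
In particular, a witness remains one if we subdivide it and give each new cell the lattice of its carrier, or if we enlarge it and extend~$\omega$.

\begin{lemma}\label{model}
Witnesses exist.
\end{lemma}

\begin{proof}
Let $a=1$. To each face $I\subset\{0,\dots,p\}$ of the simplex~$\Delta^p$ assign the lattice
\[
  V_I=\Bigl\{v\in\Z^I:\sum_iv_i\equiv0\bmod p\Bigr\}.
\]
The class $x_I\in\bar V_I$ of~$pe_i$ does not depend on $i\in I$, so we get a section~$x$. The form $e_1^*\wedge\dots\wedge e_p^*$ restricts to~$0$ on each facet containing the vertex~$0$, and to $p$ times a generator on the remaining facet. Placed on the top cell, it is therefore a cycle $c\in K^p(\Delta^p)$.

To compute $d_px$ we may use the cellular chains of the tori $\R^I/V_I$, tiled by unit cubes, since these also map naturally to singular chains. With $u=t-1$ they form the Koszul complexes
\[
  \Fp[t]/(t^p-1)\otimes\Lambda(e_i:i\in I)=\Fp[u]/(u^p)\otimes\Lambda(e_i:i\in I),
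  \qquad \partial e_i=u.
\]
For $0\le k<p$ let $b_k$ be the $k$-cochain $I\mapsto u^{p-1-k}e_I$, where $e_I$ is the product of the $e_i$, $i\in I$, in increasing order. Since $u^{p-1}=1+t+\dots+t^{p-1}$, the cochain~$b_0$ represents~$x$. Moreover, $\delta b_k=\partial b_{k+1}$ for $k<p-1$. Hence $\pm d_px$ is represented by~$\delta b_{p-1}$, whose value on the top cell is $\sum_j(-1)^je_0\cdots\widehat{e_j}\cdots e_p$. Pairing with~$c$ amounts to setting $t=1$ and taking the coefficient of $e_1\cdots e_p$. So $\langle d_px,c\rangle=\pm1$.

For $a=2$ we use the cubical subdivision of~$\Delta^p$. Its cells are the pairs $\emptyset\ne J\subset I$, with $(J,I)\le(J',I')$ if $J'\subset J$ and $I\subset I'$, and the carrier of~$(J,I)$ is~$I$. Assign to $(J,I)$ the lattice $V'=V_I\oplus V_J^*$. The inclusions $V_J\to V_I$, seen as elements of $V_I\otimes V_J^*\subset\Lambda^2V'$, form a section~$\omega$. Evaluating the second component on~$x_J$ gives compatible homomorphisms $\phi\colon V'\to\Fp$. The cap product with~$\phi$ followed by the projection to~$V_I$,
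\[
  [v_1|\cdots|v_k]\mapsto\phi(v_1)\,[\pr v_2|\cdots|\pr v_k],
\]
is up to sign a map of double complexes. It sends $\omega$ to~$\pm x$, hence $d_p\omega$ to~$\pm d_px$. The image of the subdivided cycle~$c$ under the transposed map pairs non-trivially with~$d_p\omega$.
\end{proof}

Let $W$ be a lattice of rank $n=p+q$, and $M=W^*$. A \emph{labelled complex} is a finite regular CW~complex~$S$ with the following data. Its closed cells are identified with polytopes in~$W_\R$, compatibly with faces; different cells may overlap in~$W_\R$. Each cell~$Q$ has a label, which is a summand $L_Q\subset W$ containing~$W_Q$ and the labels of all faces of~$Q$. We call $S$ \emph{tight} if $L_Q=W_Q$ for all~$Q$.

A labelled complex is a system via $V_Q=W/L_Q$. A cycle in~$K^q(S)$ is simply a cellular cycle with coefficients in~$\Lambda^q\bar M$ whose coefficient on each~$Q$ lies in $\Lambda^q\overline{L_Q^\perp}$. By~\eqref{natural}, we may shrink the labels of a witness as long as $\omega$ lifts.

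The following three results will be proved in the next three sections.

\begin{proposition}\label{realise}
Some tight complex of dimension~$p$ is a witness.
\end{proposition}

\begin{proposition}\label{embed}
Some labelled regular subdivision of a cube in~$W_\R$, centred at~$0$, is a witness and has the label~$W$ on all boundary cells.
\end{proposition}

\begin{proposition}\label{tighten}
Some tight regular subdivision of such a cube is a witness whose section vanishes on the boundary.
\end{proposition}

Take a subdivision~$Y$ as in Proposition~\ref{tighten}, dilated so that its vertices lie in~$W$. Let $N=W\oplus\Z$, which has rank $r=2p+a$. Define $\Sigma$ to consist of the cones over $Q\times\{1\}$ for $Q\in Y$, the sums of the boundary cones with the ray through~$(0,-1)$, and their faces. This fan is complete. It is projective because the convex function of~$Y$, homogenised and given a large value at~$(0,-1)$, is strictly convex on~$\Sigma$.

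The non-zero cones cut out a regular CW~complex~$Z$ on the unit sphere, and the lattices~$N^\sigma$ make it a system. For the cone~$\sigma$ over~$Q$ we have $N^\sigma=W/W_Q$. So $Z$ contains~$Y$, the section~$\omega$ extends by zero, and $d_p\omega\ne0$ on~$Z$. The double complex of~$Z$ is the part of~$D(\Sigma)$ with $k=r-1-i<r$, and its inclusion is an isomorphism on the second page for $i\ge1$. By Lemmas \ref{double} and~\ref{weights},
\begin{equation}\label{nonzero}
  d^p\colon E^p_{r-1,a}\to E^p_{qq}=A_q(X_\Sigma)\otimes R
\end{equation}
is non-zero. Its image is torsion and is killed by the cycle map. This proves Theorem~\ref{main}.

\section{Proof of Proposition~\ref{realise}}

In the first two lemmas, $n=\rk W$ and $q\ge0$ are arbitrary.

\begin{lemma}\label{vanishing}
Let $C$ be a chain complex over~$\Fp$, bounded below, with a basis whose elements~$e$ are labelled by summands $L_e\subset W$. Assume that for each summand~$L$ the elements with $L_e\subset L$ span a subcomplex~$C_L$, and that $H_j(C_L)=0$ for $j<\rk L$. Then the complex $\bigoplus_e\Lambda^q\overline{L_e^\perp}$ is exact in degrees less than $n-q$.
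\end{lemma}

\begin{proof}
Call a contravariant functor~$G$ from summands of~$W$ to $\Fp$-vector spaces \emph{good} if $C(G)=\bigoplus_eG(L_e)$ is exact in degrees less than $n-q$. Good functors are closed under direct sums, extensions and cokernels of injections.

For a subset $U\subset M$, let $\chi_U(L)$ be~$\Fp$ if $L^\perp$ meets~$U$, and $0$ otherwise. Any product $G=\chi_{U_1}\otimes\dots\otimes\chi_{U_q}$ is good. Indeed, resolve $\chi_{U_i}(L)$ by the chain complex of the full simplex on $U_i\cap L^\perp$, and tensor these resolutions. A generator of degree~$j$ involves at most $q+j$ linear forms, whose common kernel~$L$ has rank at least $n-q-j$. So $C(G)$ has a resolution whose $j$-th term is a sum of complexes~$C_L$ that are exact in degrees less than $n-q-j$.

Now identify $M=\Z^n$ and let $M_i=\Z^i\times0$. Let $\mathfrak a_i(L)\subset\Z$ be the image of $L^\perp\cap M_i$ under the $i$-th coordinate. The functor $\Lambda^q\overline{L^\perp}$ has a finite filtration with quotients $\bigotimes_{i\in J}\overline{\mathfrak a_i(L)}$, $|J|=q$. Put $U_{i\nu}=\{m\in M_i:p^\nu\nmid m_i\}$. Distinguishing the possible $p$-adic valuations of~$\mathfrak a_i(L)$, we find
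\[
  \overline{\mathfrak a_i}\cong\bigoplus_{\nu\ge0}\chi_{U_{i,\nu+1}}/\chi_{U_{i\nu}}
\]
as functors. The closure properties finish the proof.
\end{proof}

Let $\Gamma$ be a torsion-free abelian group. A \emph{flat} is a pair $\Phi=(L,\,y+L\otimes\Gamma)$ with $L$ a summand of~$W$ and $y\in W\otimes\Gamma$; its rank is that of~$L$. Flats are ordered by inclusion, and any two of them lie in a smallest common flat. A \emph{$\Gamma$-complex} is a possibly infinite regular CW~complex~$Z$ with an order-preserving assignment of flats $\Phi_e=(L_e,\,y_e+L_e\otimes\Gamma)$ to its cells. It is \emph{full} if for each flat~$\Phi$ the subcomplex $Z_\Phi=\{e:\Phi_e\le\Phi\}$ is non-empty and $\tilde H_j(Z_\Phi;\Fp)=0$ for $j<\rk\Phi$.

We view $Z$ as a system with lattices~$W/L_e$. The maps $L_e^\perp\to M\oplus\Gamma$, $m\mapsto(m,m(y_e))$, define an augmentation
\[
  K^q_0(Z)\to\Lambda^q(\bar M\oplus\bar\Gamma).
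\]
Write $\tilde K^q(Z)$ for the augmented complex, the new term being in degree~$-1$.

\begin{lemma}\label{acyclic}
If $Z$ is full, then $\tilde K^q(Z)$ is exact in degrees less than $n-q$.
\end{lemma}

\begin{proof}
We first show that, for given $W$ and~$\Gamma$, it suffices to treat one full complex. Let $Z$ and~$Z'$ be full, and assign to $e\times e'$ the smallest flat containing $\Phi_e$ and~$\Phi_{e'}$. Let $C$ be the cellular mapping cone of the projection $Z\times Z'\to Z$, shifted down by one. Then $C_L$ is the sum, over the flats~$\Phi$ with summand~$L$, of the shifted cones of $Z_\Phi\times Z'_\Phi\to Z_\Phi$. Its homology $\bigoplus_\Phi H(Z_\Phi)\otimes\tilde H(Z'_\Phi)$ vanishes in degrees less than~$\rk L$. By Lemma~\ref{vanishing}, $\tilde K^q(Z\times Z')\to\tilde K^q(Z)$ is a homology isomorphism in degrees less than $n-q$. By symmetry, the same holds for~$Z'$.

For $\Gamma=0$ take a point with the flat of rank~$0$.

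For $\Gamma=\Z$ take the simplicial complex of the subsets of~$W$ that are affinely independent modulo~$p$, each with the flat it spans. Each $Z_\Phi$ is the independence complex of a matroid of rank $\rk\Phi+1$. Finite matroid complexes are shellable~\cite{Bjorner}, so $Z$ is full by passage to the limit. Identify $\bar M\oplus\Fp$ with the affine functions on~$\bar W$. The term of~$\tilde K^q(Z)$ for a simplex~$\tau$, possibly empty, is then the $q$-th exterior power of the space of functions vanishing on~$\tau$. We may again restrict to a finite vertex set of full rank. A shelling filters the complex with successive differences of the form $[\rho,\sigma]=\{\tau:\rho\subset\tau\subset\sigma\}$, where $|\sigma|=n+1$. In the basis of barycentric coordinates of~$\sigma$, the corresponding quotient of~$\tilde K^q$ is the sum of the chain complexes of the intervals $[\rho,\sigma\setminus J]$ for $J\subset\sigma\setminus\rho$ with $|J|=q$. Such a complex is acyclic unless $\rho=\sigma\setminus J$, in which case it lies in degree $n-q$.

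For $\Gamma=\Z^k$ we use induction on~$k$. Let $E$ be the full simplex on the set~$W$. Giving each cell the flat spanned by its vertices makes $E^k$ a full $\Z^k$-complex with $\rk L_e\le\dim e$ for all~$e$. Augmenting along the last factor gives a map
\begin{equation}\label{partial}
  K^q(E^k)\to\bigoplus_{e\in E^{k-1}}\Lambda^q\bigl(\overline{L_e^\perp}\oplus\Fp\bigr)
  =K^q(E^{k-1})\oplus K^{q-1}(E^{k-1}).
\end{equation}
Over a fixed~$e$, this is the augmentation of~$E$, regarded as a full $\Z$-complex for the lattice~$W/L_e$. That augmented complex is exact in degrees less than $n-q-\dim e$ by the previous case. Hence the shifted cone of~\eqref{partial} is exact in degrees less than $n-q$. Now compose \eqref{partial} with the two augmentations of~$E^{k-1}$ and apply the inductive hypothesis.

For arbitrary~$\Gamma$, the full simplex on $W\otimes\Gamma$ is the directed union of those for the finitely generated subgroups of~$\Gamma$, and all of them are full.
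\end{proof}

For a lattice~$V$, let $\U(V)$ be the following complex. Its cells are the pairs $(Q,\xi)$, where $Q\subset W_\R$ is a polytope and $\xi$ is a family of homomorphisms $\xi_w\colon V\to W$, indexed by the vertices of~$Q$, such that $w\mapsto\xi_w(v)$ is a redrawing for each $v\in V$. Faces are obtained by restriction. Put $\Gamma=\Q\oplus V^*$, so that $(w,\xi_w)\in W\otimes\Gamma$ and $\bar\Gamma=\overline{V^*}$. We assign to $(Q,\xi)$ the flat with summand~$W_Q$ through the points $(w,\xi_w)$.

\begin{lemma}\label{full}
The $\Gamma$-complex $\U(V)$ is full.
\end{lemma}

\begin{proof}
After a translation we may assume $\Phi=(L,L\otimes\Gamma)$. Let $Y\subset\U(V)_\Phi$ be a finite subcomplex of dimension less than~$\rk L$. We contract it in~$\U(V)_\Phi$. A basis of~$V$ identifies $\xi$ with redrawings $\xi^1,\dots,\xi^k$ with values in~$L$.

Choose $v\in L$ such that $\xi^1_w+v\notin W_Q$ for all $(Q,\xi)\in Y$ and all vertices~$w$ of~$Q$. For small rational $\varepsilon>0$, the points $w$ and $w'=w+\varepsilon(\xi^1_w+v)$ are the vertices of a prism over~$Q$. Extend $\xi$ to this prism by
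\[
  \xi^1_{w'}=-v,\qquad \xi^i_{w'}=\xi^i_w\quad\text{for $i\ne1$.}
\]
These are again redrawings. The prisms form a homotopy from~$Y$ to a subcomplex of the same dimension on which $\xi^1$ is constant. Repeating this for the other components makes $\xi$ constant. We then take pyramids with a common apex in~$L_\Q$ outside the affine hulls of all cells.
\end{proof}

We return to $n=p+q$. Let $(Z,V,\omega,c)$ be a witness from Lemma~\ref{model}. Form the infinite system~$\tilde Z$ with a cell $e\times Q$ for each $e\in Z$ and each $(Q,\xi)\in\U(V_e)$, carrying the lattice~$W/W_Q$. The maps $V_e\to W/W_Q$ induced by~$\xi$ give a morphism $f\colon\tilde Z\to Z$.

The complex $K^q(\tilde Z)$ is the total complex of a double complex whose $i$-th column is $\bigoplus_{\dim e=i}K^q(\U(V_e))$. This column is augmented over $\bigoplus_{\dim e=i}\Lambda^q(\bar M\oplus\overline{V_e^*})$, and the row formed by these terms contains $K^q(Z)$ as a direct summand. By Lemmas \ref{acyclic} and~\ref{full}, the augmented columns are exact in degrees $-1,\dots,p-1$. We can therefore lift $c$ successively to bidegrees $(p,0)$, $(p-1,1)$, \dots, $(0,p)$. The result is a $p$-cycle $\tilde c\in K^q(\tilde Z)$ with $f_*\tilde c=c$. Replace $\tilde Z$ by a finite $p$-dimensional subcomplex supporting~$\tilde c$.

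Now define
\[
  g(e,Q,\xi)=\bigl(Q,(\omega'_w)_w\bigr),\qquad \omega'_w=F(\xi_w)(\omega_e)\in F(W).
\]
The pairs so obtained are the cells of a tight complex~$S$, on which the~$\omega'_w$ form a section~$\omega'$. Since $\omega$ is a section, $g$ preserves the order. So it is a morphism, and $g^*\omega'=f^*\omega$. By~\eqref{natural}, $(S,\omega',g_*\tilde c)$ is a witness.

\section{Proof of Proposition~\ref{embed}}

Let $(S,\omega,c)$ be as in Proposition~\ref{realise}. Our first aim is to put it into general position. Consider the complex $\hat S\subset W_\R\times\R^S$ of dimension~$p$ with the cells
\[
  P\times[Q_1,\dots,Q_k],\qquad P\le Q_1<\dots<Q_k\ \text{in~$S$},
\]
where the second factor is the simplex spanned by the basis vectors named. Its cells do not overlap. A family $b=(b_Q)$ of points of~$W_\Q$ gives a linear map
\[
  \pi_b\colon W_\R\times\R^S\to W_\R,\qquad (w,t)\mapsto w+\sum_Qt_Qb_Q.
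\]

Let $b^0$ be the family of barycentres. For any $\lambda>0$, the map $\pi_{\lambda b^0}$ takes the cells with $Q_k\le Q$ bijectively onto the cells of a subdivision of $(1+\lambda)Q$. To see this, assume $b^0_Q=0$. The slice $t_Q=1$ is mapped onto~$Q$. By induction on~$\dim Q$, the slice $t_Q=t<1$ is mapped bijectively onto the boundary of $(1+\lambda(1-t))Q$.

If $b$ is $p$-adically close to~$b^0$, then $\pi_b$ is still injective on each cell and makes $\hat S$ a tight complex~$S^b$. The reduced labels~$\bar L$ are the same as for~$b^0$. Hence the subdivision of~$c$ is a cycle $\hat c\in K^q(S^b)$. The assignment $P\times[Q_1,\dots,Q_k]\mapsto P$ is a morphism $S^b\to S$ sending $\hat c$ to~$c$. So $S^b$ is a witness.

A generic linear map $W_\R\times\R^S\to W_\R$ is injective on the affine hull of any two cells of~$\hat S$, provided that this hull has dimension at most~$n$. For $a=2$ we have $n=2p+1$, and $\hat S$ is embedded. For $a=1$ we have $n=2p$, and the only exceptions are pairs of $p$-cells whose hull has dimension $2p+1$. Their images meet in at most one point, transversally and in the interior of both. There are no triple points. Indeed, non-collinear triples of points on three such cells depend on $3p$ parameters and impose $4p$ conditions, while collinear ones depend on at most $p$ parameters and impose $2p$ conditions. These properties are invariant under~$GL(W_\R)$, so they hold for~$\pi_b$ with $b$ in a non-empty open set. By weak approximation we may assume that $S$ itself has them.

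Let $a=1$. After a generic subdivision, each double point is still interior to two $p$-cells $Q$ and~$Q'$, with labels $L$ and~$L'$ of rank~$p$, and no cell contains two double points. Call a double point \emph{harmless} if the cosets $\omega_Q\in\bar W/\bar L$ and $\omega_{Q'}\in\bar W/\bar L'$ intersect.

\begin{lemma}
One can arrange that all double points are harmless.
\end{lemma}

\begin{proof}
We trade each double point that is not harmless for two harmless ones, working in a small ball that meets only $Q$ and~$Q'$. Take the double point as origin. Choose representatives $x,x'\in\bar W$ of the two cosets and a lift $\zeta\in W$ of $x-x'$. Then $\bar\zeta\notin\bar L+\bar L'$, and hence $\bar L\cap\bar L'\ne0$. Choose a basis $\ell_1,\dots,\ell_p$ of~$L$ with $\bar\ell_p\in\bar L'$, and set
\[
  H=\langle\ell_1,\dots,\ell_{p-1}\rangle,\qquad
  h=\ell_1\wedge\dots\wedge\ell_{p-1},\qquad
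  \zeta_1=\zeta,\qquad \zeta_2=\ell_p-\zeta.
\]
A volume form identifies $\Lambda^p\bar M$ with~$\Lambda^p\bar W$ and $\Lambda^p\overline{L^\perp}$ with~$\Lambda^p\bar L$. The coefficient of~$Q$ in~$c$ becomes $\lambda\,h\wedge\ell_p$ for some $\lambda\in\Fp$.

Fix $p+1$ points of~$H_\Q$, any $p$ of which are affinely independent. Choose a small $p$-simplex $\sigma\subset Q$ around the origin whose vertices are $p$-adically close to these points. The lower faces of the convex hull of $Q\times\{1\}$ and $\sigma\times\{0\}$ give a subdivision of~$Q$ that has $\sigma$ as a cell and leaves $\partial Q$ unchanged. Shrink the label of each face~$\tau$ of~$\sigma$ to~$W_\tau$, and lift $\omega$ to the constant~$x$ there.

Next pick a generic interior point~$v$ of~$\sigma$. Choose $v_1,v_2\in W_\Q$, linearly independent modulo~$L_\Q$, such that $v_j$ is close to~$v$ in the real topology and to~$\zeta_j$ in the $p$-adic one. Attach the two cones $v_j*\partial\sigma$ to~$S$, with tight labels and with $\omega=x$. Each $p$-simplex of the $j$-th cone has the reduced label $\bar H+\Fp\bar\zeta_j$. Therefore
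\[
  z=\sum_{j=1}^2\,(v_j*\partial\sigma-\sigma)\otimes\lambda\,h\wedge\zeta_j
\]
is a cycle in~$K^p$. On its support, $\omega$ is pulled back from a point with lattice~$W$, so that $\langle d_p\omega,z\rangle=0$. We may thus replace $c$ by $c+z$. As $\zeta_1+\zeta_2=\ell_p$, the cell~$\sigma$ no longer occurs, and we delete it.

The two cones meet each other and the affine hull of~$Q$ only in~$\partial\sigma$. Each of them crosses $Q'$ once, transversally and in the interior of a $p$-simplex. Both crossings are harmless because $x-\bar\zeta_1=x'$ and $x+\bar\zeta_2=x'+\bar\ell_p$.
\end{proof}

For either value of~$a$, take a cube centred at~$0$ that contains the image of~$S$ in its interior. Cut it by finitely many rational hyperplanes so that the image of each cell of~$S$ becomes a union of cells. This subdivision~$Y$ is regular, and it induces a subdivision of~$S$ in which the preimages of the double points are vertices. Shrink their labels to~$0$. By harmlessness, $\omega$ can be lifted so that it has the same value at both preimages of each double point. Identifying these gives a witness which is a subcomplex of~$Y$. Label all other cells of~$Y$ by~$W$, and extend $\omega$ by zero.

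\section{Proof of Proposition~\ref{tighten}}

Let $(Y,\omega,c)$ be as in Proposition~\ref{embed}. For a simplex $\beta=(Q_0<\dots<Q_k)$ of the barycentric subdivision of~$Y$, put $L_\beta^-=L_{Q_0}$ and $L_\beta^+=L_{Q_k}$. Let $\EE_\beta$ be the set of homomorphisms
\[
  \xi=(\xi',\xi'')\colon W\to W\oplus\Q
  \qquad\text{with}\qquad
  \xi(L^-_\beta)=0,\quad (\xi'-1)(W)\subset L^+_\beta .
\]
It contains $\xi^\beta=(\pi,0)$, where $\pi$ is a projector with kernel~$L_\beta^-$. So it is a coset of $\Hom(W/L_\beta^-,L_\beta^+\oplus\Q)$. If $\alpha$ is a face of~$\beta$, then $\EE_\alpha\subset\EE_\beta$.

Starting from the barycentric subdivision, which is regular, we shall alternately subdivide and move some interior vertices without changing the combinatorial type. Each cell of a complex obtained in this way still has a well-defined carrier~$\beta$.

\begin{lemma}\label{collar}
One can arrive at a regular subdivision~$Y'$ of the cube, with convex function~$\psi$, and at homomorphisms~$\xi_u$ for its vertices~$u$, such that:
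\begin{enumerate}
\item $W_P\subset L_\beta^+$ for each cell~$P$ with carrier~$\beta$;
\item $\xi_u\in\EE_\beta$ for each vertex~$u$ with carrier~$\beta$;
\item for each $z\in W$, the vectors $\xi_u(z)$ form a redrawing of the graph of~$\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition~(1) holds at the start and will be preserved. We achieve (2) and~(3) for one simplex~$\beta$ at a time, in order of increasing dimension. Let $Y_0$ be the part of the current complex that has already been treated, and let $Y(\beta)$ be the part carried by~$\beta$ and its faces. Neither $Y_0$ nor $\psi|_{Y_0}$ will be changed.

Let $\mu_1,\dots,\mu_m$ be a basis of~$(L_\beta^-)^\perp$. If $m=0$ or $\dim\beta=0$, we set $\xi_u=\xi^\beta$ at all vertices with carrier~$\beta$. This covers the boundary of the cube. Otherwise we write
\[
  \xi_w=\xi^\beta+\sum_{j=1}^m\eta^j_w\otimes\mu_j
\]
for the vertices~$w$ of $Y(\beta)\cap Y_0$. Here each $\eta^j$ is a redrawing of the graph of~$\psi$ over this subcomplex, with values in $L_\beta^+\oplus\Q$. We shall remove the~$\eta^j$ one after the other in a collar.

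Star the complex outside~$Y_0$, so that each cell is a join $P*\tau$. Let $\lambda$ be the cellwise affine function which is $0$ on~$Y_0$ and $1$ at all other vertices. Cut all cells along equally spaced rational levels $0<t_0<\dots<t_{2m}<1$ of~$\lambda$. Adding a small multiple of $\sum_i\max(0,\lambda-t_i)$ to~$\psi$ keeps the subdivision regular. Let $Y_1$ be the part of~$Y(\beta)$ where $\lambda\le t_{2m}$, and star once more, now outside $Y_0\cup Y_1$.

The $i$-th level of~$Y_1$ has the cells $(1-t_i)P+t_i\tau$. Its vertices correspond to the pairs $(w,v)$ of vertices of $P$ and~$\tau$. Denote their positions on the graph of~$\psi$ by $y_i(w,v)$. Corresponding cells of different levels have the same normal fan, also on the graph. So all levels have the same redrawings, and among these are the~$y_i$ and the maps $(w,v)\mapsto\eta^j_w$. Any two of the differences $y_i-y_{i-1}$ differ by a constant vector in $0\oplus\Q$. By~(1), there are arbitrarily large integers~$\kappa$ such that all $\kappa(y_i-y_{i-1})$ take values in $L_\beta^+\oplus\Q$.

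For such a~$\kappa$, move the vertices of the $i$-th level of the graph to
\[
  y'_i=y_i+\frac1\kappa\sum_{2j-1\le i}\eta^j .
\]
Level~$0$ stays fixed. If $\kappa$ is large, the cells of each level keep their normal fans, and the cells between consecutive levels remain prisms. All cells outside $Y_0\cup Y_1$ are joins with simplices, and they remain so. Hence the vertices of each maximal cell still span a hyperplane, and all other vertices lie strictly above it. The moved maximal cells are therefore lower facets of the convex hull of the vertices. They fit together as before, so they form the graph of a convex function on the cube, inducing a subdivision of the same combinatorial type. Condition~(1) is preserved because only vertices with carrier~$\beta$ have moved, and in~$W_\R$ they have moved parallel to~$L_\beta^+$.

On level~$0$ put $\xi^{(0)}(w,v)=\xi_w$, and on the following levels
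\[
  \xi^{(i)}=\xi^{(i-1)}+(-1)^i\,\kappa\,(y'_i-y'_{i-1})\otimes\mu_{\lceil i/2\rceil}.
\]
These maps lie in~$\EE_\beta$. They satisfy (3) along the edges within each level, being built from redrawings. Along the edges between consecutive levels, and those from $Y_0$ to level~$0$, they do so by definition. Steps $2j-1$ and~$2j$ together subtract $\eta^j\otimes\mu_j$ and add a constant. Hence $\xi^{(2m)}$ is constant, and we give this value to all remaining vertices with carrier~$\beta$.
\end{proof}

Label each cell of~$Y'$ with carrier~$\beta$ by~$L_\beta^+$. As a system, $Y'$ is then a subdivision of~$Y$, hence a witness. For a vertex~$u$ with carrier $\beta=(Q_0<\dots<Q_k)$, the first component~$\xi'_u$ factors through $W/L_{Q_0}$, and we put
\[
  \omega'_u=F(\xi'_u)(\omega_{Q_0})\in F(W).
\]
Since $\omega$ is a section, the same formula holds if $u$ is carried by a face of~$\beta$. By~(3), the values of~$\omega'$ at the two ends of an edge~$P$ agree in $F(W/W_P)$. So $\omega'$ is a section for the tight labelling of~$Y'$. It lifts~$\omega$ because $\xi'_u$ is the identity modulo~$L_\beta^+$, and it vanishes on the boundary, where $L_\beta^-=W$. Shrinking the labels, as (1) allows, gives the required witness.

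\section{Proof of Theorem~\ref{orbifold}}

Let $\Sigma$ be the projective fan constructed for Theorem~\ref{main}\,(1), with ray generators $x_1,\dots,x_m\in N$. Choose an integer $\kappa>0$ such that, for each $\sigma\in\Sigma$, every element of $N\cap\lin\sigma$ can be written as $\sum_{x_i\in\sigma}\lambda_ix_i$ with $\kappa\lambda_i\in p\Z$. Let $N'=N\oplus\Z^m$, with projection $\pi\colon N'\to N$, and let $\sigma'$ be the cone spanned by the vectors $x_i'=(x_i,\kappa e_i)$ with $x_i\in\sigma$.

The $x'_i$ are linearly independent, so all $\sigma'$ belong to the face fan of some simplex around the origin. The common refinement of this fan and $\pi^{-1}\Sigma$ is projective and still contains the~$\sigma'$. Star it outside the $\sigma'$ and their faces. We get a simplicial projective fan~$\Sigma'$, together with the order-preserving map $f\colon\Sigma'\to\Sigma$ that sends $\tau$ to the smallest cone containing~$\pi(\tau)$.

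For a complete fan, subdividing the dual cells maps $D(\Sigma)$ to the double complex
\[
  D'_{k*}(\Sigma)=\bigoplus_{\sigma_0<\dots<\sigma_k}B(N^{\sigma_0}),
\]
and this is an isomorphism from~$E^2$ on. The maps $f$ and~$\pi$ induce a map $D'(\Sigma')\to D'(\Sigma)$. By the choice of~$\kappa$, the inclusion $\bar N\to\bar N'$ descends to maps $\overline{N^\sigma}\to\overline{(N')^{\sigma'}}$. Together with $\sigma\mapsto\sigma'$, they give a right inverse to the map of $E^1$~complexes over~$\Fp$. The map on $E^2=E^p$ is thus surjective, and \eqref{nonzero} shows that $d^p\colon E^p_{2p,1}\to E^p_{pp}$ is non-zero for $X'=X_{\Sigma'}$ as well. Consequently there is an $\alpha\in A_p(X')$ which is not divisible by~$p$, although its integral homology class is.

We conclude with a device from Totaro~\cite{Totaro97}. The projective toric surface~$X''$ with rays $\pm(1,0)$ and $\pm(1,p)$ has $A_1(X'')\cong\Z^2\oplus\Z/p$. Let $\theta$ generate the torsion. Chow groups of toric varieties satisfy the K\"unneth formula $A_*(X'\times X'')=A_*(X')\otimes A_*(X'')$ \cite{FS}, so $\alpha\times\theta$ has order~$p$. Its homology class vanishes because that of~$\alpha$ is divisible by~$p$ and $p\theta=0$.

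\section{Proof of Corollary~\ref{sharp}}

The groups involved are finitely generated, so the positive statements can be checked one prime at a time. They follow from Theorem~\ref{positive}.

Let $X$ be as in Theorem~\ref{main}\,(1), and let $k\ge p$ and $r-k\ge p+1$. By the K\"unneth formula, the cycle map modulo~$p$ of $X_\Sigma=X\times\mathbf P^{r-2p-1}$ is not injective on~$A_k\otimes\Fp$. Hence the cycle map on~$A_k$ is not split injective, over~$\Z$ or over~$\Zp$. In particular, the range in Theorem~\ref{positive}\,(3) is optimal. Moreover, \eqref{orbit} does not degenerate over~$\Fp$, so that
\[
  \dim H_*(X_\Sigma;\Fp)<\dim H_*(C(\Sigma)\otimes\Fp).
\]
By the universal coefficient theorem, $H_*(X_\Sigma;\Z)$ is not isomorphic to the homology of~$C(\Sigma)$, even after localising at~$p$. In the same way, multiplying the variety of Theorem~\ref{main}\,(2) by projective spaces gives non-injective integral cycle maps in all dimensions $r\ge2p+2$. It remains to take $p=2$.

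\begin{thebibliography}{99}

\bibitem{ABM}
B.~Antieau, B.~Bhatt and A.~Mathew,
\emph{Counterexamples to Hochschild--Kostant--Rosenberg in characteristic~$p$},
Forum Math. Sigma \textbf{9} (2021); arXiv:1909.11437.

\bibitem{BFMH}
F.~Bihan, M.~Franz, C.~McCrory and J.~van Hamel,
\emph{Is every toric variety an M-variety?},
Manuscripta Math. \textbf{120} (2006), 217--232.

\bibitem{Bjorner}
A.~Bj\"orner,
\emph{The homology and shellability of matroids and geometric lattices},
in: Matroid applications, Cambridge Univ. Press, 1992, 226--283.

\bibitem{Fischli}
S.~Fischli,
\emph{On toric varieties},
Ph.D. thesis, Universit\"at Bern, 1992.

\bibitem{Franz03}
M.~Franz,
\emph{On the integral cohomology of smooth toric varieties},
arXiv:math/0308253.

\bibitem{Franz06}
M.~Franz,
\emph{The integral cohomology of toric manifolds},
Proc. Steklov Inst. Math. \textbf{252} (2006), 53--62.

\bibitem{Franz10}
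M.~Franz,
\emph{Describing toric varieties and their equivariant cohomology},
Colloq. Math. \textbf{121} (2010), 1--16.

\bibitem{Franz21}
M.~Franz,
\emph{The cohomology rings of smooth toric varieties and quotients of moment-angle complexes},
Geom. Topol. \textbf{25} (2021), 2109--2144.

\bibitem{FS}
W.~Fulton and B.~Sturmfels,
\emph{Intersection theory on toric varieties},
Topology \textbf{36} (1997), 335--353.

\bibitem{GZ}
A.~G.~Gorinov and A.~V.~Zakharov,
\emph{Binomial rings, and integral homology of complements of compact toric arrangements},
arXiv:2601.07902.

\bibitem{Jordan}
A.~Jordan,
\emph{Homology and cohomology of toric varieties},
Ph.D. thesis, Universit\"at Konstanz, 1997.

\bibitem{Lusztig}
G.~Lusztig,
\emph{The discrete series of $GL_n$ over a finite field},
Ann. of Math. Studies \textbf{81}, Princeton Univ. Press, 1974.

\bibitem{Petrov}
A.~Petrov,
\emph{Non-decomposability of the de Rham complex and non-semisimplicity of the Sen operator},
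arXiv:2302.11389.

\bibitem{Solomadin}
G.~Solomadin,
\emph{Rational cohomology of toric diagrams},
arXiv:2401.14146.

\bibitem{Totaro97}
B.~Totaro,
\emph{Torsion algebraic cycles and complex cobordism},
J. Amer. Math. Soc. \textbf{10} (1997), 467--493.

\bibitem{Totaro14}
B.~Totaro,
\emph{Chow groups, Chow cohomology, and linear varieties},
Forum Math. Sigma \textbf{2} (2014), e17.

\end{thebibliography}

\end{document}
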